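\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title[Defect groups and numbers of characters]{Defect groups and the numbers of ordinary and Brauer characters in a $p$-block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be any $p$-block of a finite group, with defect group $D$, with $k$ irreducible ordinary characters and with $\ell$ irreducible Brauer characters. If $k-\ell\le2$, we show that $D$ is elementary abelian or dihedral of order $8$. This extends the theorem of Koshitani and Sakurai on principal blocks with $k=4$ to all blocks and all $k$. Without any restriction on $k-\ell$, we show that $|D|\le k^{C(k-\ell)}$ for an absolute constant $C$; the previous bound for general blocks was doubly exponential in $k$. Both proofs use the classification of finite simple groups, and the first also uses the blockwise Alperin weight theorem.
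\end{abstract}
\maketitle

\section{Introduction}

Brauer asked how far the number $k(B)$ of irreducible ordinary characters in a $p$-block $B$ restricts a defect group $D$ of $B$ \cite[Problem 21]{Bra63}. Koshitani and Sakurai \cite{KS} answered this for principal blocks with $k(B)=4$. If $\ell(B)$ is the number of irreducible Brauer characters, their result is that $D\cong C_5$ for $\ell(B)=2$ and $D\cong C_2\times C_2$ for $\ell(B)=3$. Principal blocks with five and six characters followed in \cite{RSV,HSV}. Arbitrary blocks with four and five characters were treated in \cite{MRS4,MRS5} under the Alperin--McKay conjecture.

For general $k(B)$, the order of $D$ was bounded for principal blocks by Moret\'o, Rizo and Schaeffer Fry \cite{MoRS}. Very recently Fan \cite{Fan} did this for all blocks, proving
$$\log_2|D|\le 2^{27}\big((7/3)^{k(B)-1}-2^{k(B)-1}\big).$$

The two cases in \cite{KS} are $k(B)-\ell(B)=2$ and $k(B)-\ell(B)=1$, and it is this difference that drives the proof there. The case of difference one is covered by \cite{KNST} for principal blocks and by \cite{HKKS} in general. Here we drop both assumptions of \cite{KS}, that $B$ is principal and that $k(B)=4$. We find the structure of $D$ when the difference is two, and we bound $|D|$ for every difference.

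\begin{Theorem}\label{main}
Let $B$ be any $p$-block of a finite group, with defect group $D$.
\begin{enumerate}
\item[\rm(i)] If $k(B)-\ell(B)\le2$, then $D$ is elementary abelian or dihedral of order $8$.
\item[\rm(ii)] There is an absolute constant $C$, independent of $p$ and $B$, such that
$$|D|\le k(B)^{C\,(k(B)-\ell(B))}.$$
\end{enumerate}
\end{Theorem}

By (ii), $\log|D|$ is at most a constant times $k(B)\log k(B)$, in place of an exponential function of $k(B)$. Moreover $|D|$ is polynomial in $k(B)$ whenever $k(B)-\ell(B)$ is bounded. Part (i), together with the case of normal defect groups in \cite{MRS4}, gives back the theorem of \cite{KS}, now for every block.

\begin{Corollary}\label{four}
Let $B$ be any block with $k(B)=4$. Then $D\cong C_5$ if $\ell(B)=2$, and $D\cong C_2\times C_2$ if $\ell(B)=3$.
\end{Corollary}

\begin{Remark}
Part (i) is best possible. The principal $2$-block of $\PSL_2(7)$ has difference $2$ and defect group $D_8$, while those of $C_4$ and of the Suzuki groups have difference $3$. In (ii), the exponent cannot be lowered below $k(B)^{1/3}/3$, because there are groups of order $p^p$ with fewer than $p^3$ classes \cite{KLG}. We do not compute $C$, and we have not been able to decide whether $|D|\le C^{k(B)}$.
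\end{Remark}

\begin{Remark}
Besides the classification of finite simple groups, we use two results from preprints of 2026. Part (i) and Corollary \ref{four} use the blockwise Alperin weight theorem \cite{OAI}: for every block $B$ of every finite group, $\ell(B)$ is the number of conjugacy classes of $B$-weights. Part (ii) does not use it. It uses Fan's inequality $k(B)\ge2\sqrt{p-1}$ for blocks of positive defect \cite{Fan}, and only in order to bound $p$. Without that inequality, the proof still bounds the defect of $B$ by a constant times $(k(B)-\ell(B))\log k(B)$.
\end{Remark}

\begin{Notation}
Groups are finite, except for algebraic groups, which are written in bold. The field $F$ is algebraically closed of characteristic $p$. We let $B$ be a block of $FG$ with defect group $D$ and fusion system $\cF$, and we write $(x,b_x)$ for the $B$-subsection attached to $x\in D$. Set $\Gamma_Q:=\Out_\cF(Q)$ and $E:=\Gamma_D$. The product of the components of $G$ is $E(G)$. We write $X^\#$ for the set of non-identity elements of $X$, and $Y_v$ for the stabilizer of $v$ in $Y$.

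For $\alpha\in H^2(Y,\mathbb C^\times)$, let $k_\alpha(Y)$ be the number of simple modules of the twisted group algebra $\mathbb C_\alpha Y$. This is the number of $\alpha$-regular classes of $Y$. If $\alpha$ has order prime to $p$, we call it a \emph{$p'$-cocycle}, and $\ell_\alpha(Y)$ is the number of simple $F_\alpha Y$-modules. Logarithms are to base $2$, and $a\ll b$ means that $a\le Cb$. Here $C$ is an absolute constant that may change from line to line. Our general references are \cite{Nav} and \cite{AKO}.
\end{Notation}

General lemmas are collected in \S2, and \S3 contains the proofs of Theorem \ref{main}(i) and Corollary \ref{four}. In \S4 we obtain estimates for simple groups, which we apply in \S5 to prove Theorem \ref{main}(ii).

\section{Preliminaries}

We make constant use of Brauer's formula
\begin{equation}\label{brauer}
k(B)-\ell(B)=\sum_{x\in D^\#/\cF}\ell(b_x).
\end{equation}

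\begin{Lemma}\label{cover}
Let $N\trianglelefteq G$, and let $B$ cover a $G$-stable block $b$ of $N$.
\begin{enumerate}
\item[\rm(i)] $D\cap N$ is a defect group of $b$. Each irreducible ordinary or Brauer character in $b$ lies under one in $B$.
\item[\rm(ii)] Some block covering $b$ has a defect group that maps onto a Sylow $p$-subgroup of $G/N$.
\item[\rm(iii)] If $C_G(D\cap N)\le N$, or if $G/N$ is a $p$-group, then $B$ is the only block covering $b$.
\item[\rm(iv)] For each $b$-subsection $(x,f)$ there is a $B$-subsection $(x,e)$ such that $e$ covers $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i)--(iii) see \cite[Chapter 9]{Nav}. As an $FN$-bimodule, $b$ is isomorphic to a direct summand of $B$. Applying the Brauer construction at $\langle x\rangle$ gives (iv).
\end{proof}

The block $B$ is \emph{reduced} if every block of a normal subgroup $N$ covered by $B$ is $G$-stable, and is nilpotent only when $N\le Z(G)O_p(G)$.

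\begin{Lemma}\label{reduced}
For every block there is a reduced block with the same values of $k$ and $\ell$ and with isomorphic defect groups. If $B$ is reduced, then the Fitting subgroup of $G$ is $Z(G)O_p(G)$, and $D\cap L\not\le Z(L)$ for every component $L$ of $G$.
\end{Lemma}

\begin{proof}
The first statement is the usual reduction by the theorems of Fong--Reynolds and K\"ulshammer--Puig; see \cite{AE}. The second holds because blocks with central defect groups are nilpotent.
\end{proof}

The weight theorem enters only through the next lemma. We write $\alpha$ for the K\"ulshammer--Puig class on $\Gamma_Q$, where $Q$ is $\cF$-centric.

\begin{Lemma}\label{weights}
\begin{enumerate}
\item[\rm(i)] If $z\in Z(D)$, then $\ell(b_z)\ge k_\alpha(E_z)$. The inequality is strict if $F_\alpha(\Gamma_Q)_z$ has a simple projective module for some $\cF$-centric $Q<D$.
\item[\rm(ii)] Let $R\le D$ be abelian and strongly closed, with Brauer pair $(R,e_R)$. Then the block $e_R$ of $N_G(R,e_R)$ has defect group $D$, and has the same values of $k$ and $\ell$ as $B$.
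\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\langle x\rangle$ be fully centralized. By \cite{OAI}, $\ell(b_x)$ is the total number of simple projective modules of the algebras $F_\alpha(\Gamma_Q)_x$, where $Q$ runs over the classes of centric subgroups of $C_\cF(x)$; see \cite[\S\S1 and 4]{KLLS}. This gives (i). It also shows that $k(B)$ and $\ell(B)$ depend only on $(\cF,\alpha)$.

In (ii), $R$ is normal in $\cF$, so both blocks have fusion system $\cF$. Their classes agree at each centric $Q\ge R$, since $N_G(Q,e_Q)\le N_G(R,e_R)$. For any centric $Q$, restriction maps the stabilizer of $Q$ in $\Aut_\cF(QR)$ onto $\Aut_\cF(Q)$, and the kernel is a $p$-group. By compatibility of the classes \cite[\S4]{KLLS}, the class at $QR$ therefore determines the class at $Q$.
\end{proof}

\begin{Lemma}\label{size}
If $X$ is the $\cF$-class of $u\in D$, then $|D:C_D(u)|\ge|X|_p$.
\end{Lemma}

\begin{proof}
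Let $\Omega$ be a characteristic biset of $\cF$ \cite[Proposition 5.5]{BLO}. The number of $\omega\in\Omega$ with $u\omega=\omega v$ is zero for $v\notin X$, and has a constant value $n$ for $v\in X$. Hence $n|X|=|D|\,|(\Omega/D)^u|$. The last factor is congruent to $|\Omega/D|$ modulo $p$, so it is prime to $p$. Finally, $C_D(u)$ acts freely on the solutions for $v=u$, so its order divides $n$.
\end{proof}

Blocks whose Brauer characters are all conjugate have been studied in \cite{MNS,JZZ}. We need the following statement about them.

\begin{Lemma}\label{reductive}
Let $\mathbf H$ be a connected reductive group in characteristic different from $p$, with Frobenius map $\sigma$, and let $c$ be a $p$-block of $\mathbf H^\sigma$. Suppose that any two members of $\IBr(c)$ are conjugate under a bijective endomorphism of $\mathbf H$ commuting with $\sigma$. Then $c$ has abelian defect groups.
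\end{Lemma}

\begin{proof}
For $\chi\in\Irr(\mathbf H^\sigma)$, let $a_\chi$ be the order of vanishing at $0$ of its degree polynomial. By \cite{GM} there is a unique $\sigma$-stable unipotent class of largest dimension on which $\chi$ has non-zero average value, and its dimension is $\dim\mathbf H-\mathrm{rank}\,\mathbf H-2a_\chi$.

For $\varphi\in\IBr(c)$, add up the average values of $\varphi$ on the classes of a given dimension. By hypothesis the result does not depend on $\varphi$. On unipotent elements each $\chi\in\Irr(c)$ is a non-empty sum of such $\varphi$. Hence $a_\chi$ is constant on $\Irr(c)$.

Now take an extension of $\mathbf H$ by a central torus that has simply connected derived subgroup. The argument applies also to the block dominating $c$, because the Brauer characters, the unipotent classes and their component groups are unchanged. Passing to a covering block in a regular embedding keeps $a_\chi$ constant. So we may assume that $[\mathbf H,\mathbf H]$ is simply connected and $Z(\mathbf H)$ is connected. The Bonnaf\'e--Rouquier correspondence preserves $a_\chi$ and defect groups \cite{BDR}, so we may also assume that the semisimple label of $c$ is isolated.

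The group $[\mathbf H,\mathbf H]^\sigma$ is a direct product of fixed point groups of simple, simply connected groups. The block $c$ covers an isolated block of each factor, and $a_\chi$ is constant on it. We use the following part of the classification of blocks: an isolated block of positive defect, with label $s$, contains Jordan correspondents of all members of some non-cuspidal $e$-Harish-Chandra series of unipotent characters of the connected centralizer of $s$. (See \cite{CE99} for good primes, \cite[Theorem 21.14]{CE04} for classical groups with $p=2$, and \cite{Eng,KM} for the other cases.)

On such a series $a_\chi$ takes at least two values. In classical types one sees this by adding all the hooks or cohooks to the largest entry of the core, and then adding one of them to another entry instead. For exceptional types see the tables of \cite{BMM}. Thus all the covered blocks have defect zero. A defect group of $c$ therefore embeds in the abelian group $\mathbf H^\sigma/[\mathbf H,\mathbf H]^\sigma$.
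\end{proof}

The last lemma is well known; compare \cite[\S2]{Fan}.

\begin{Lemma}\label{index}
Let $A=\bigoplus_{y\in Y}A_y$ be a finite dimensional crossed product, and let $Y_1\le Y$. Then $A':=\bigoplus_{y\in Y_1}A_y$ has at most $|Y:Y_1|$ times as many simple modules as $A$.
\end{Lemma}

\begin{proof}
A simple $A'$-module $S$ embeds in a simple quotient $T$ of the induced module, and $\dim T\le|Y:Y_1|\dim S$. So at most $|Y:Y_1|$ non-isomorphic $S$ lead to the same $T$.
\end{proof}

\section{What happens if $k(B)-\ell(B)\le2$}

This section is devoted to the first half of Theorem \ref{main}.

\begin{Theorem}\label{two}
If $k(B)-\ell(B)\le2$, then $D$ is elementary abelian or $D\cong D_8$.
\end{Theorem}

\begin{Hypothesis}\label{hyp}
Until Theorem \ref{two} is proved, $B$ is a counterexample with $|D|$ minimal. By Lemma \ref{reduced} we take $B$ to be reduced.
\end{Hypothesis}

\begin{Lemma}\label{start}
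$D$ is non-abelian, $D^\#$ consists of two $\cF$-classes, and $\ell(b_x)=1$ for all $x\in D^\#$. In particular $k_\alpha(E_z)=1$, and so $|E_z|$ is a square, for every $z\in Z(D)^\#$.
\end{Lemma}

\begin{proof}
By \eqref{brauer}, $D^\#$ has at most two classes. Suppose that $D$ is abelian. Then the classes are $E$-orbits, so their sizes are prime to $p$. The number of elements of order greater than $p$ is a positive multiple of $p$. These elements therefore fill at least two classes, which is too many.

Suppose next that $D^\#$ is a single class. By the main theorem of \cite{HKKS}, $D$ is then extraspecial of order $27$ or $125$. By \cite{RV}, $|E|\ge8$ or $|E|=96$, respectively. Thus for $z\in Z(D)^\#$ the group $E_z$ is a $p'$-subgroup of $\SL_2(p)$ of order at least $4$. Its Sylow subgroups are cyclic or quaternion, so its Schur multiplier is trivial. Lemma \ref{weights}(i) gives $\ell(b_z)\ge3$, a contradiction. The rest follows from \eqref{brauer} and Lemma \ref{weights}(i).
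\end{proof}

\begin{Lemma}\label{cube}
$|D|\ne p^3$.
\end{Lemma}

\begin{proof}
If $D\cong Q_8$, then either $E=1$ and $D^\#$ has four classes, or $|E_z|=3$. Both contradict Lemma \ref{start}.

Let $p$ be odd. As above, $E_z\le\SL_2(p)$ has trivial multiplier, so $E_z=1$. Thus $E$ acts faithfully on $Z(D)$, and $|E|\le p-1$. Fix a primitive root $t$ modulo $p$. An essential subgroup $Q$ is isomorphic to $C_p\times C_p$, and $\Gamma_Q\ge\SL_2(p)$. By the extension axiom, some element of $E$ acts by $t$, $t^{-1}$, $t^2$ on $Z(D)$, $Q/Z(D)$, $D/Q$, respectively. This element does not depend on $Q$, and $t^{-1}\ne t^2$. So there is at most one essential subgroup. At least $p^2-p$ non-central classes of $D$ lie outside it. They are fused only by $E$, so they give at least $p$ classes of $\cF$, a contradiction.
\end{proof}

\begin{Lemma}\label{closed}
$D$ has no non-trivial abelian strongly closed subgroup. In particular $O_p(G)=1$.
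\end{Lemma}

\begin{proof}
Let $R$ be such a subgroup. The two classes in $D^\#$ are then $R^\#$ and $D\setminus R$. The block in Lemma \ref{weights}(ii) dominates a block $\bar B$ with defect group $D/R$. For any block, $k-\ell$ is the dimension of the space of its class functions that vanish on $p$-regular elements. Inflation therefore gives $k(\bar B)-\ell(\bar B)\le2$. All non-trivial elements of $D/R$ have the same order, so $D/R$ is elementary abelian by minimality. Write $|D/R|=p^m$. By Burnside's fusion theorem for $\cF/R$, the group $E$ is transitive on $(D/R)^\#$.

Let $u\in D\setminus R$. Since $|D\setminus R|_p=|R|$, Lemma \ref{size} shows that the $D$-class of $u$ is the whole coset $uR$. Hence $R=\Phi(D)$, so that $E$ acts faithfully on $D/R$. Moreover
$$Z(D)\le R\qquad\text{and}\qquad |Z(D)|<|C_D(u)|=p^m.$$
In particular $m\ge2$.

Suppose that $m=2$. By Lemma \ref{cube}, $R$ contains a normal subgroup of $D$ of order $p^2$. Its centralizer has index at most $p$, so it contains some $u\notin R$. Then $|C_D(u)|\ge p^3$, a contradiction.

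Suppose that $m\ge3$ and $p^m\ne64$. By Zsigmondy's theorem, $E$ has an element $g$ whose order is a primitive prime divisor of $p^m-1$. As $|Z(D)|<p^m$, this element centralizes $Z(D)$. It acts irreducibly on $D/R$, so $C_E(g)$ is cyclic. Hence $g$ is $\alpha$-regular in $E_z$ for $z\in Z(D)^\#$, contrary to Lemma \ref{start}.

Finally let $p^m=64$. Since $E$ has odd order, it lies in $\Gamma\mathrm L_1(64)$ by \cite{Hup}. So $|E|$ is $63$ or $189$. It is transitive on $Z(D)^\#$, whence $|E:E_z|\in\{1,3,7\}$. As $|E_z|$ is a square, $|E|=63$ and $|E_z|=9$. Then $E$ acts freely on $(D/R)^\#$, so $E_z$ is cyclic and $k_\alpha(E_z)=9$. This is again a contradiction.
\end{proof}

By Lemmas \ref{reduced} and \ref{closed}, $G$ has a component $L$, and $Z(L)$ is a $p'$-group. Let $b$ be the block of $L$ below $B$, with defect group $P:=D\cap L\ne1$. The intersection of $D$ with the normal closure of $L$ is strongly closed, so $P$ is non-abelian. Lemmas \ref{start} and \ref{cover} and Clifford's theorem give two further properties:
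\begin{enumerate}
\item[(a)] $P^\#$ meets at most two $\Aut(L)$-classes;
\item[(b)] for each $b$-subsection $(x,f)$ with $x\ne1$, all members of $\IBr(f)$ are conjugate under automorphisms of $L$ fixing $x$.
\end{enumerate}

\begin{Lemma}\label{list}
One of the following holds:
\begin{enumerate}
\item[\rm(I)] $|P|=p^3$;
\item[\rm(II)] $P$ has an abelian subgroup $A$ of index $p$ and rank at most $2$, and all elements of $P\setminus A$ have order $p$;
\item[\rm(III)] $p=2$, $L/Z(L)\cong\PSL_3(4)$, and $P$ is a Sylow subgroup of $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf Case 1:} $L$ covers a sporadic group or the Tits group, or is an exceptional cover. By \cite{Atlas,MA}, a non-abelian defect group of order greater than $p^3$ violates (a), unless it is a Sylow $7$-subgroup of the Monster. In that case the principal block of the centralizer $C_7\times\mathrm{He}$ violates (b).

{\bf Case 2:} $L/Z(L)$ is alternating. Then $P$ is a Sylow subgroup of a naturally embedded $\mathfrak A_{pw}$. As $P$ is non-abelian, $w\ge3$. So $P^\#$ contains three cycle types unless $P\cong D_8$.

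{\bf Case 3:} $L$ is of Lie type in characteristic $p$. Then $P$ is a Sylow subgroup \cite[8.5]{Hum}. By (a), $L/Z(L)$ is $\mathrm{PSU}_3(q)$ or $\PSL_3(q)$. In the unitary case $Z(P)^\#$ is the set of transvections in $P$. The product of the groups $Z(P)$ over the conjugates of $L$ is then strongly closed, contrary to Lemma \ref{closed}.

In the linear case, a transvection has centralizer $P\rtimes C_{q-1}$ in $\SL_3(q)$. The Brauer characters in the relevant block are all the linear characters of $C_{q-1}$ over one character of $Z(\SL_3(q))$. By (b) they have equal orders, so $q-1$ is a power of $3$. Thus $q$ is $2$ or $4$, and (I) or (III) holds.

{\bf Case 4:} $L$ is of Lie type in another characteristic. Among the Suzuki and Ree groups, only ${}^2F_4(q)$ with $p=3$ has non-abelian Sylow subgroups. There an element of order $3$ in $Z(P)$ has centralizer $\mathrm{SU}_3(q)$, and (b) contradicts Lemma \ref{reductive}.

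So let $L$ be a central quotient of $\mathbf G^\sigma$, where $\mathbf G$ is simple and simply connected and $\sigma$ is a Frobenius map. Set $Z:=O_p(Z(\mathbf G^\sigma))$. The block of $\mathbf G^\sigma$ dominating $b$ has a defect group $\hat P$ with $\hat P/Z=P$. For $x\in\hat P\setminus Z$, the group $C_{\mathbf G}(x)$ is connected reductive. The image of $C_{\mathbf G}(x)^\sigma$ is normal, of $p$-power index, in the corresponding centralizer in $L$. Automorphisms of $L$ come from bijective endomorphisms of $\mathbf G$ commuting with $\sigma$. So by (b), Lemma \ref{reductive} applies to the subsection block at $x$. We conclude that
$$C_{\hat P}(x)\text{ is abelian for every }x\in\hat P\setminus Z.$$
In particular $Z=Z(\hat P)\ne1$. Recall that $Z$ is cyclic or a Klein four group.

If $p\ge5$, then $\mathbf G^\sigma=\SL_n(\varepsilon q)$ with $\varepsilon=\pm1$ and $p\mid q-\varepsilon$. By \cite{FS}, $\hat P$ consists of the elements of determinant $1$ in a Sylow subgroup of some $\prod_i\GL_{m_i}((\varepsilon q)^{d_i})$. Since $\hat P$ is non-abelian, some $m_i\ge p$. Let $\zeta$ have order $p$. In that factor take the diagonal matrices whose non-trivial entries are $(\zeta,\zeta^{-1})$, $(\zeta,\zeta,\zeta^{-2})$ and $(\zeta,\zeta^{-1},\zeta^2,\zeta^{-2})$. They have three different patterns of eigenvalue multiplicities, contrary to (a).

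Hence $p\le3$. Choose $x$ with $xZ$ of order $p$ in $Z(P)$, and set $\hat A:=C_{\hat P}(x)$ and $A:=\hat A/Z$. Then $\hat A$ is abelian, and $\hat P/\hat A$ is a non-trivial group that embeds in $\Omega_1(Z)$. Every element of $\hat A\setminus Z$ has centralizer exactly $\hat A$. So for $y\notin\hat A$ we have $y^p\in C_{\hat A}(y)=Z$. Thus all elements of $P\setminus A$ have order $p$.

If $|P:A|=4$, then all these elements invert $A$, and so $P$ has exponent $2$, which is absurd. Hence $|P:A|=p$. The map $a\mapsto[a,y]$ embeds $C_A(y)$ in $Z$. If $p=2$, then $C_A(y)=\Omega_1(A)$, so $A$ has rank at most $2$. If $p=3$, then $y$ has a single Jordan block on $\Omega_1(A)$, and $(y-1)^2=1+y+y^2$ vanishes there. Again $A$ has rank at most $2$, and (II) holds.
\end{proof}

\begin{Lemma}\label{DP}
$L$ is the only component of $G$, and $D=P$.
\end{Lemma}

\begin{proof}
Suppose that there is another component. Conjugate elements of $D\cap E(G)$ have the same number of non-trivial coordinates. So there are exactly two components, they are conjugate, and $D=P\times P$. Moreover the elements with one non-trivial coordinate form one $\cF$-class. Thus $P$ has exponent $p$, and by Lemma \ref{list} it is extraspecial of order $p^3$ with $p$ odd.

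Let $z\in Z(P)^\#$ and $y\in P\setminus Z(P)$, and put $Q:=C_D((1,y))=P\times\langle y,z\rangle$. Some morphism of $\cF$ defined on $Q$ sends $(1,y)$ into $Z(D)$, so $Q$ is essential. Then $\Gamma_Q$ acts faithfully on $P/Z(P)\times\langle y,z\rangle$ and preserves both factors. Its Sylow $p$-subgroup $D/Q$ is not normal and is trivial on the first factor. Hence $O^{p'}(\Gamma_Q)\cong\SL_2(p)$, and this group fixes $(z,1)$. It has trivial multiplier and $p'$-index in $\Gamma_Q$. So its Steinberg module lies under a simple projective $F_\alpha(\Gamma_Q)_{(z,1)}$-module. Now Lemma \ref{weights}(i) contradicts Lemma \ref{start}.

Thus $L\trianglelefteq G$. Suppose that $P<D$. Then $P^\#$ and $D\setminus P$ are single classes, and again $P$ is extraspecial of order $p^3$. By Lemma \ref{size}, every $u\in D\setminus P$ has at least $p^3$ conjugates in $D$. If $C_D(P)>Z(P)$, then some $u\in C_D(P)\setminus P$ is central modulo $Z(P)$, and has at most $p$ conjugates. Otherwise $|D|\le p^4$, and no element has more than $p^2$ conjugates. Both cases are impossible.
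\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{two}}]
We have $D=P$, so case (I) of Lemma \ref{list} is excluded by Lemma \ref{cube}.

In case (II), $|A|\ge p^3$ and $D$ has exponent at most $p^2$. So $A$ is $C_{p^2}\times C_p$ or $C_{p^2}\times C_{p^2}$. It is generated by the elements of order $p^2$ in $D$, so it is weakly closed, and $\Gamma_A$ controls fusion in $A$. The first group has at least three orbits of non-trivial elements under its automorphisms. The second has $p^4-p^2$ elements of order $p^2$, and these form at least two orbits because $|\Gamma_A|_p=p$. Either way $D^\#$ has too many classes.

In case (III), $G$ must fuse the three classes of elements of order $4$ in $\PSL_3(4)$, so it induces the diagonal automorphisms. Then $E\cong C_3\times C_3$ and $|E_z|=3$ for $z\in Z(D)^\#$. This contradicts Lemma \ref{start}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{four}}]
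Blocks with defect group $D_8$ have five characters, so $D$ is elementary abelian. By Lemma \ref{weights}(ii) with $R=D$, we may assume that $D\trianglelefteq G$. Then the Alperin--McKay conjecture holds trivially, and \cite[Theorem A]{MRS4} gives $|D|\in\{4,5\}$. A block with four characters has $\ell(B)=2$ if $D\cong C_5$, and has $\ell(B)\in\{1,3\}$ if $D\cong C_2\times C_2$.
\end{proof}

\section{What happens for simple groups}

The lemmas of this section prepare for \S5. Hypothesis \ref{hyp} is no longer in force.

\begin{Notation}
For a group $H$, let $\mu(H)$ be the least value of $k_\alpha(Y)$, where $Y\le H$ has $p'$-index and $\alpha$ is a $p'$-cocycle of $Y$. If $S$ is a simple group of Lie type, with untwisted rank $r$ and field parameter $q_0$, put $\rho(S):=q_0^r$. Then
$$\log|\Aut(S)|\ll r\log\rho(S)\qquad\text{and}\qquad|\Out(S)|\ll\log\rho(S).$$
\end{Notation}

We shall use the following observation. Let an irreducible, possibly projective, character $\chi$ lie over a character $\theta$ of a normal subgroup, with $\chi(1)/\theta(1)$ prime to $p$. Then the inertia group of $\theta$ has $p'$-index. The Clifford cocycle of $\theta$ is a $p'$-cocycle, since it admits a representation of $p'$-degree.

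\begin{Lemma}\label{mu}
\begin{enumerate}
\item[\rm(i)] $H$ has at most $\mu(H)$ classes of $p$-elements.
\item[\rm(ii)] $\mu(H/N)\le\mu(H)$ for $N\trianglelefteq H$, and $\mu(X)\le|H:X|\,\mu(H)$ for $X\le H$.
\item[\rm(iii)] Let $B$ be reduced, $K\trianglelefteq G$ and $C_G(D\cap K)\le K$. Then $DK/K$ is a Sylow subgroup of $G/K$, and $\mu(G/K)\le k(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mu(H)=k_\alpha(Y)$. Every class of $p$-elements of $H$ meets $Y$, and $p$-elements are $\alpha$-regular. This gives (i).

Since $\alpha$ is trivial on a Sylow $p$-subgroup, $Y$ has an irreducible $\alpha$-character of $p'$-degree. The observation, applied to $Y\cap N\trianglelefteq Y$, gives the first part of (ii). For the second, conjugate $Y$ so that it contains a Sylow subgroup of $X$, and apply Lemma \ref{index} to $Y\cap X$.

In (iii), Lemma \ref{cover} shows that $B$ is the only block covering its block of $K$, and that $DK/K$ is a Sylow subgroup. Let $\chi\in\Irr(B)$ have height zero and lie over $\theta\in\Irr(K)$. Then $\chi(1)_p=|K:D\cap K|_p\le\theta(1)_p$. All characters over $\theta$ lie in $B$, so the observation finishes the proof.
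\end{proof}

\begin{Lemma}\label{lie}
Let $S$ be a simple group of Lie type in characteristic $p$.
\begin{enumerate}
\item[\rm(i)] If $S$ is a composition factor of $H$, then $\log\rho(S)\ll\log\mu(H)$.
\item[\rm(ii)] If $B$ is reduced and $S=L/Z(L)$ for a component $L$ of $G$, then $\log\rho(S)\ll\log k(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The right-hand sides are at least $1$, so we may assume that $|S|$ is large.

We first show that $\ell_\beta(S)\ge\rho(S)^{1/4}$ for every $p'$-cocycle $\beta$. The simple modules of the simply connected cover are labelled by restricted weights. Suzuki and Ree groups have trivial centre and $q_0^{r/2}$ such weights. In the other types, if $r\ge3$, any central character can be reached by adjusting two fixed coordinates of a weight; so it occurs at least $q_0^{r-2}$ times. If $r\le2$, it occurs at least $\lfloor q_0/3\rfloor$ times. The claim follows.

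Now let a group $J$ have a component with simple quotient $S$. Take a simple module of the product of its conjugates, and vary one tensor factor while fixing the others and the central character. Factors in different $\Aut(S)$-orbits give modules that are not $J$-conjugate. Thus, for every $p'$-cocycle $\alpha$,
\begin{equation}\label{comp}
k_\alpha(J)\ge\ell_\alpha(J)\ge\rho(S)^{1/4}/|\Out(S)|\ge\rho(S)^{1/5}.
\end{equation}
A block of $L$ with non-central defect contains all simple modules with its central character, apart from the Steinberg module \cite[8.5]{Hum}. So the same count proves (ii).

For (i), we may assume that $H$ has a minimal normal subgroup $S^j$. Lemma \ref{mu} gives $j<\mu(H)$ and $\mu(S)\le j\,|\Out(S)|\,\mu(H)$. It is therefore enough to treat $H=S$. Let $\mu(S)=k_\alpha(Y)$, where $Y$ contains a Sylow $p$-subgroup $U$. By Tits' lemma \cite[2.6.7]{GLS}, we have $O^{p'}(\Pi)\le Y\le\Pi$ for a parabolic subgroup $\Pi$, possibly $S$ itself.

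Suppose that $r$ is large, so that $S$ is classical, and fix a small $\epsilon>0$. If the Levi subgroup of $\Pi$ has a simple factor of rank at least $\epsilon r$, apply \eqref{comp} to $Y/O_p(Y)$. Otherwise $\log|Y:U|\ll(\epsilon r^2+r)\log q_0$. The group $U$ maps onto a unitriangular group of degree $\lfloor r/2\rfloor$ over a field with at least $q_0$ elements. So $U$ has at least $q_0^{r^2/100}$ classes, by \cite{Hig}. Lemma \ref{index} now gives $k_\alpha(Y)\ge q_0^{r^2/200}$ if $\epsilon$ is small enough.

Suppose finally that $r$ is bounded, so that $q_0$ is large. If $\Pi$ is not a Borel subgroup, apply \eqref{comp} to $Y/O_p(Y)$ again. Otherwise a simple root gives a quotient $V\rtimes T$ of $Y$, where $V$ is the additive group of a field of order at least $q_0$, and $T$ is a group of multiplications. The subgroups of $p'$-index in it are the groups $V\rtimes T_1$ with $T_1\le T$. They have no non-trivial $p'$-cocycles, and they have $|T_1|+(|V|-1)/|T_1|\ge\sqrt{q_0}$ classes. Hence $k_\alpha(Y)\ge\mu(V\rtimes T)\ge\sqrt{q_0}$.
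\end{proof}

For the other simple groups we need only the fact that a defect group is a Sylow subgroup of the centralizer of a $p$-regular element.

\begin{Lemma}\label{cross}
Let $S$ be a non-abelian simple group that is not of Lie type in characteristic $p$. Let $x\in S$ be $p$-regular, and let $P$ be a Sylow $p$-subgroup of $C_S(x)$. If $P^\#$ meets exactly $\nu$ classes of $\Aut(S)$, then $\log_p|P|\ll\nu$.
\end{Lemma}

\begin{proof}
We may assume that $\nu\ge1$. The exponent of $P$ is at most $p^\nu$. Suppose that $S$ has a faithful projective representation of degree $n$ in characteristic different from $p$. Representations of $p$-groups are monomial, so $P$ has an abelian subgroup of rank at most $n$ and index at most $p^n$. Thus $|P|\le p^{n(\nu+1)}$. This leaves the alternating and classical groups of large degree.

Let $S$ be alternating, and let $x$ have $m_i$ cycles of length $i$. Then $P$ is the even part of a product of Sylow subgroups of the groups $\mathfrak S_{m_i}$. With $w:=\sum_i\lfloor m_i/p\rfloor$ we have $|P|\le p^{2w}$. Counting the sizes of supports gives $\nu\ge\lfloor w/2\rfloor$.

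Let $S$ be classical with natural module $V$. Let $I$ be the full linear or isometry group of $V$, and put $\Omega:=I'$. Lift $x$ to a $p$-regular element of $\Omega$, and let $Q$ be a Sylow $p$-subgroup of $C_I(x)$. We may assume that $P$ is the image of $Q\cap\Omega$.

Decompose $V$ into as many $x$-invariant summands $V_i$ as possible, mutually orthogonal if there is a form, that are permuted by $Q$. Let $Q_i$ be the group induced on $V_i$ by its stabilizer in $Q$. A normal subgroup $C_p\times C_p$ of $Q_i$ would split $V_i$ further, according to the kernels of its constituents. Hence $Q_i$ has a cyclic subgroup of index at most $2$ \cite[5.4.10]{Gor}.

As $Q$ is a Sylow subgroup, it contains $\prod_iQ_i$. For the same reason, on each orbit of summands with $Q_i=1$ it contains a Sylow subgroup of the symmetric group permuting these summands. Take generators of the non-trivial cyclic subgroups just found, together with a full set of disjoint $p$-cycles on the latter orbits. We obtain non-trivial elements $a_1,\dots,a_u$, supported on disjoint sets of summands, with
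$$|Q:\langle a_1,\dots,a_u\rangle|\le p^{2u}.$$
Let $a_i$ have order $p^{e_i}$, where $e_1\ge\dots\ge e_u\ge1$.

The abelian group $I/\Omega$ is generated by two elements. So $\langle a_{3i-2},a_{3i-1},a_{3i}\rangle\cap\Omega$ contains an element $g_i$ of order $p^{e_{3i}}$. For the indices $i$ in a suitable residue class $J$ modulo $3$, the spaces $[V,g_i]$ have total dimension at most $\frac13\dim V$. Start from the identity of $\prod_{i\in J}\langle g_i\rangle$, and repeatedly multiply the order of one coordinate by $p$. This yields $\sum_{i\in J}e_{3i}$ non-trivial elements, along which the product of the orders of the eigenvalues strictly increases. In each of them the eigenvalue $1$ has multiplicity greater than $\frac12\dim V$. Hence their images in $S$ lie in distinct $\Aut(S)$-classes, and
$$\nu\ge\sum_{i\in J}e_{3i}\ge\tfrac19\sum_{i\ge9}e_i .$$
It follows that $u\le9\nu+8$. So $\langle a_i\mid i\le8\rangle$ has index at most $p^{27\nu+16}$ in $Q$. Its intersection with $\Omega$ has an image of order at most $p^{8\nu}$ in $P$, and the lemma follows.
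\end{proof}

\section{What happens if $k(B)-\ell(B)$ is arbitrary}

We turn to the second half of Theorem \ref{main}.

\begin{Theorem}\label{bound}
For every block $B$ we have $\log|D|\ll(k(B)-\ell(B))\log k(B)$.
\end{Theorem}

We count classes of $p$-elements along a chief series of $G$, and show that each class accounts for a factor of at most $k(B)^C$ in $|D|$.

\begin{Hypothesis}
Throughout this section $B$ is reduced and has positive defect, and $k:=k(B)\ge2$.
\end{Hypothesis}

\begin{Notation}
Let $W=N/M$ be a chief factor of $G$ of $p$-power order, and let $\nu$ be the number of $G$-orbits on $W^\#$. By Lemma \ref{cover}, $D\cap N$ maps onto $W$. So $\nu<k$ by \eqref{brauer}, and Lemma \ref{mu}(iii) gives $\mu(H)\le k$ for $H:=G/C_G(W)$.

Write $W$ as a direct sum of $t$ subspaces permuted by $H$, with $t$ maximal, and let $U$ be one of them. Let $X$ be the primitive linear group induced on $U$ by its stabilizer, and let $\nu_0$ be the number of $X$-orbits on $U^\#$. A vector of $W$ may have any number of non-zero components, all taken from one orbit. Hence
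$$t\nu_0\le\nu<k\qquad\text{and}\qquad\mu(X)\le tk\le k^2.$$
Let $\mathbb F_q$, with $q=p^f$, be maximal among the subfields of $\mathrm{End}(U)$ normalized by $X$. Put $m:=\dim_{\mathbb F_q}U$.
\end{Notation}

\begin{Lemma}\label{mone}
If $m=1$, then $\log|U|\ll\log k$.
\end{Lemma}

\begin{proof}
By Lemma \ref{cover}(ii), some $\chi\in\Irr(G)$ over the block of $N$ below $B$ has
$$\chi(1)_p=|N:D\cap N|_p=|M:D\cap M|_p.$$
Let $\theta\in\Irr(M)$ lie under $\chi$. Then $\chi(1)/\theta(1)$ is prime to $p$. So $N\le G_\theta$, and the characters of $G$ over $\theta$ correspond to those over one central character in a central $p'$-extension $T$ of $G_\theta/M$. Characters in one block of $T$ correspond to characters in one block of $G$ \cite{Riz}. Since $B$ has a character over $\theta$, some block $B_1$ of $T$ has $k(B_1)\le k$.

Regard $W$ as a normal subgroup of $T$, and put $J:=C_T(W)$. Choose $\varphi\in\IBr(J)$ below $B_1$, and set $Y:=T_\varphi/J\le H$. The idempotent of $B_1$ lies in $FJ$. So for $w\in W$, each irreducible Brauer character of $C_T(w)$ over a conjugate of $\varphi$ lies in a block inducing to $B_1$. If $\beta$ is the Clifford cocycle of $\varphi$, Brauer's formula gives
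$$\sum_{w\in W/Y}\ell_\beta(Y_w)\le k.$$
The left side counts the simple modules of the $\beta$-twisted crossed product of $Y$ with the algebra of functions $W\to F$.

The elements of $Y$ that stabilize $U$ and act on it by scalars form a subgroup $Y_1$ of index at most $tf$. By Lemma \ref{index}, the corresponding sum for $(U,Y_1)$ is at most $tfk$. Now apply Clifford theory to a simple $F_\beta C_{Y_1}(U)$-module. Its inertia group induces a cyclic group $Y_2\le\mathbb F_q^\times$ on $U$, and we obtain
$$2\sqrt{q-1}\le|Y_2|+(q-1)/|Y_2|\le tfk\le k^2\log q.$$
The assertion follows.
\end{proof}

The next lemma is the key step. Its last paragraph uses the familiar fact that the orbital diameter of a primitive permutation group is smaller than its rank.

\begin{Lemma}\label{mtwo}
If $m\ge2$, then $\log|U|\ll\nu_0\log k$.
\end{Lemma}

\begin{proof}
Let $X_0$ be the $\mathbb F_q$-linear part of $X$. We use the standard structure of primitive linear groups, which is recalled in \cite[\S2]{Fan}. The generalized Fitting subgroup of $X_0$ is a central product of scalars and of groups $S_1,\dots,S_j$. Each $S_i$ acts homogeneously on $U$, with an absolutely irreducible constituent $U_i$ of dimension $m_i\ge2$, and $\prod_im_i$ divides $m$. Either $S_i$ is a component, or it is a group of prime power order with $S_i/Z(S_i)$ elementary abelian of order $m_i^2$. Let $a_i$ be the number of automorphisms of $S_i$ that centralize $Z(S_i)$. Then $j\le\log m$ and $|X|\le fq\,j!\prod_ia_i$. Since $q^m\le(\nu_0+1)|X|$ and $m\ge2$, we get
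\begin{equation}\label{order}
m\log q\ll\log(\nu_0+1)+(\log m)^2+\sum_i\log a_i.
\end{equation}

Define $s_i$ to be the rank of $S_i$ if it is of Lie type in characteristic $p$, to be $n$ if $S_i/Z(S_i)\cong\mathfrak A_n$ with $n\ge9$, and to be $(\log m_i)^2$ otherwise. Then $s_i\le2m_i$, and we claim that
\begin{equation}\label{ai}
\log a_i\ll s_i\log(km)\qquad\text{and}\qquad\log a_i\ll s_i^2\log m\log q.
\end{equation}
In characteristic $p$, the first estimate is Lemma \ref{lie}(i) applied to $X$. The second holds because Steinberg's tensor product theorem gives $\log q_0\ll\log m_i\log q$ for the field parameter $q_0$ of $S_i$ \cite[5.4.6, 5.4.7]{KL}. For alternating groups both are clear. In the remaining cases $\log a_i\ll(\log m_i)^2$; for components this follows from the Landazuri--Seitz bounds \cite[5.3.9]{KL}.

As $\sum_is_i\le2m$, \eqref{order} and \eqref{ai} give $\log q\ll\log(km)$. This proves the lemma if $m$ is bounded or if $m\le\nu_0$. So assume that $m$ is large and that $\nu_0<m$.

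Let $s:=s_1$ be the largest of the $s_i$, and put $S:=S_1$. The second estimate in \eqref{ai} gives $m\ll s^2(\log m)^2$, so $s\ge m^{2/5}$. Thus $S$ is alternating of large degree modulo its centre, or is classical of large rank in characteristic $p$. At most two of the $m_i$ exceed $m^{1/3}$, so $\sum_is_i\le3s\le6m_1$. The first estimate in \eqref{ai} now gives
\begin{equation}\label{rest}
q^{m/m_1}\le(km)^C.
\end{equation}

We claim that some line $\Lambda$ in $U_1$ has at most $(km)^C$ images under $S$. Note that $m_1\le s^{5/2}$.

In the alternating case, spin modules are too large. By \cite{Jam}, $U_1$ is then a constituent of the restriction of a simple $\mathfrak S_s$-module $D^\lambda$ with $\lambda_1\ge s-3$. A polytabloid generates $D^\lambda$ and is fixed by some $\mathfrak A_{s-6}$. So $\mathfrak A_{s-6}$ fixes a non-zero vector of $U_1$, and this vector has at most $s^6$ images.

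In the classical case, the Weyl orbit of the highest weight has at most $s^{5/2}$ elements. So this weight involves only the first two fundamental weights and, in type $A$, the last two. The highest weight line is therefore stabilized by a parabolic subgroup of index at most $\rho(S/Z(S))^C$. By Lemma \ref{lie}(i) this is at most a bounded power of $k$. The claim is proved.

Write $U=U_1\otimes U'$. The group $N_{X_0}(S)$ has index at most $fj$ in $X$ and preserves this decomposition. It permutes the lines of $U_1$ through a group of automorphisms of $S$. So by \eqref{rest}, the $X$-orbit $\mathcal O$ of a non-zero vector in $\Lambda\otimes U'$ satisfies
$$|\mathcal O|\le fj\,|\Out(S)|\,|\Lambda^S|\,q^{m/m_1}\le(km)^C.$$

The $i$-fold sumsets of $\mathcal O\cup\{0\}$ are $X$-invariant. As $U$ is irreducible, they increase strictly until they equal $U$. This takes at most $\nu_0$ steps, so $|U|\le(|\mathcal O|+1)^{\nu_0}$. Hence $m\le\log|U|\ll\nu_0\log(km)$. Since $\nu_0<k$, this forces $\log m\ll\log k$, and the lemma follows.
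\end{proof}

Since $|W|=|U|^t$ and $t\nu_0\le\nu$, Lemmas \ref{mone} and \ref{mtwo} give
\begin{equation}\label{abelian}
\log|W|\ll\nu\log k.
\end{equation}
It remains to locate the non-abelian chief factors.

\begin{Lemma}\label{Gzero}
Let $G_0$ consist of the elements of $G$ that normalize every component and centralize every chief factor of $G$ inside $O_p(G)$. Then $G_0/E(G)$ is solvable, $DG_0/G_0$ is a Sylow subgroup of $G/G_0$, and $\mu(G/G_0)\le k$.
\end{Lemma}

\begin{proof}
Put $J:=C_{G_0}(E(G))$. The group $G_0/E(G)J$ is solvable by Schreier's conjecture, and $J/C_J(O_p(G))$ is a $p$-group. By Lemma \ref{reduced}, $C_J(O_p(G))$ centralizes the generalized Fitting subgroup, so it is abelian. This proves the first statement.

The group $D\cap G_0$ contains $O_p(G)$ and a non-central element of each component. Hence $C_G(D\cap G_0)\le G_0$, and Lemma \ref{mu}(iii) applies.
\end{proof}

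\begin{proof}[{\bf Proof of Theorem \ref{bound}}]
The case of defect zero is trivial, and by Lemma \ref{reduced} we may take $B$ to be reduced. Choose a chief series of $G$ through $Z(E(G))$, $E(G)$ and $G_0$. For a factor $N/M$ of it, let $T$ be the image of $D\cap N$, and let $\nu$ be the number of $G$-orbits on $(N/M)^\#$ that meet $T$. Then $|D|=\prod|T|$. Representatives of all these orbits lift to elements of $D^\#$ that are pairwise non-conjugate in $G$. So \eqref{brauer} gives
$$\sum\nu\le k(B)-\ell(B).$$
It is therefore enough to show that $\log|T|\ll\nu\log k$ for each factor. This is trivial for $p'$-factors, and it is \eqref{abelian} for abelian $p$-factors.

Let $N/M=S^j$ be non-abelian of order divisible by $p$. By Lemma \ref{Gzero}, either it lies above $G_0$ and $T$ is a Sylow subgroup, or it comes from a class of components. In both cases $T=T_1\times\dots\times T_j$, where $T_i\ne1$ is a Sylow subgroup of the centralizer of a $p$-regular element of $S$.

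Let $T_i^\#$ meet $\nu_i$ classes of $\Aut(S)$. Number the $\Aut(S)$-classes of $S$, starting with $0$ for the identity. The sum of the numbers attached to the coordinates of an element of $S^j$ is $G$-invariant. Raising one coordinate at a time shows that $\nu\ge\sum_i\nu_i$.

If $S$ is not of Lie type in characteristic $p$, then Lemma \ref{cross} gives $\log|T_i|\ll\nu_i\log p$, and $p\le k^2$ by \cite{Fan}. If $S$ is of Lie type in characteristic $p$ and has rank $r$, then $T_i$ is a Sylow subgroup \cite[8.5]{Hum}. Counting Jordan types of unipotent elements gives $r\ll\nu_i$. By Lemmas \ref{lie} and \ref{Gzero},
$$\log|T_i|\ll r\log\rho(S)\ll\nu_i\log k.$$
Summing over $i$ completes the proof of Theorem \ref{bound}, and with it that of Theorem \ref{main}.
\end{proof}

\end{document}
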